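\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\Sp}{\mathbb S}
\newcommand{\kk}{\mathbf k}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\supp}{supp}
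\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\title{A deformation theorem for sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sheaf on $\R^n$ is at convolution distance at most $\eps$ from a sheaf which is constant on the cells of a hyperplane arrangement and whose microsupport lies within $C\sqrt\eps$ of the original one. A compactly supported constructible sheaf can be approximated in this way by a piecewise linear sheaf whose microsupport has at most $C$ times the original volume, and which is built from $O(\eps^{-(n-1)/2})$ convex polyhedra. This exponent is optimal. We deduce an intrinsic characterization of the limits of piecewise linear sheaves whose microsupports have bounded volume.
\end{abstract}

\tableofcontents

\section*{Introduction}

A constructible sheaf on the real line is a graded barcode. This fails on a vector space $\V$ of dimension $n\geq2$, and Kashiwara and Schapira~\cite{KS18,KS21} proposed to work there with piecewise linear (PL) sheaves, convex polyhedra taking the place of intervals. Their proposal rests on two theorems: PL sheaves approximate constructible sheaves for the convolution distance, and they are generated by the constant sheaves on convex polyhedra. Both have a version in which the microsupport is confined to the directions of one convex polyhedral cone, and in that setting Miller~\cite{Mi23} strengthened generation to the existence of finite resolutions. Density theorems for Lagrangians and sheaves in cotangent bundles have since been proved in~\cite{ABC26,GVZ26}.

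Beyond a convex bound on the directions, these approximations do not keep track of the microsupport. When a disc is replaced by a union of small squares, its conormal directions are replaced by whole quadrants. Yet it is the microsupport which governs the operations on sheaves and their Morse theory. One is led to ask whether PL sheaves are dense \emph{microlocally}, and how many polyhedra an approximation requires.

Our first result, Theorem~\ref{th:deform}, applies to all sheaves, constructible or not. We construct a triangulated functor which sends each sheaf to a sheaf microsupported in one fixed polyhedral Lagrangian. It moves the sheaf by at most $\eps$, and the new microsupport lies within $C\sqrt\eps$ of the old one, where $C$ depends only on $n$. In particular, the microsupport of any compactly supported sheaf is a Hausdorff limit of PL Lagrangians carrying sheaves which converge to it.

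Our second result, Theorem~\ref{th:mass}, is quantitative. Call \emph{mass} of a constructible sheaf the volume of its microsupport in the unit cosphere bundle, counted with multiplicities. A compactly supported sheaf of mass $M$ has a PL approximation as above, of mass at most $CM$, built from at most $CM\eps^{-(n-1)/2}$ convex polyhedra. A cubical grid of the same precision has of the order of $\eps^{-n}$ cells. We show that the exponent $(n-1)/2$ cannot be lowered, and we characterize the limits of PL sheaves of bounded mass by an integral condition on their cohomology (Theorem~\ref{th:char}).

The model is the deformation theorem of Federer and Fleming~\cite{FF60}, with sheaves, PL sheaves and the convolution distance in place of currents, polyhedral chains and the flat norm. The exponent is the one found by Dudley~\cite{Du74} and Bronshtein--Ivanov~\cite{BI75} for convex bodies. A mass bound for the normal cycles of PL approximations of smooth functions of two variables is due to Fu and Scott~\cite{FS13}.

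The Lagrangian which we use is that of Fang, Liu, Treumann and Zaslow~\cite{FLTZ11}. The slices of our kernel are, up to duality, twisted polytope sheaves, which Zhou~\cite{Zh19} used to represent stalks; see also the cut-off by a fan in~\cite{KZ25}. Testing microsupports on lenses is an idea of Guillermou and Viterbo~\cite{GV24}, and bounding barcodes by a Crofton inequality appears in~\cite{CGG21}. The new point is that, for a fan of mesh $\theta$ and a grid of step $\theta^2$, the kernel is local in the cosphere bundle and bounded for the mass, uniformly in $\theta$.

\begin{remark}
For an arbitrary sheaf the approximation may have infinite-dimensional stalks. They are finite-dimensional for constructible sheaves and, for a suitable position of the grid, for their limits with bounded mass. Whether finite rank can be achieved, with the same control of the microsupport, for all limits of constructible sheaves is not settled here.
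\end{remark}

\section{Lenses}

\subsection{Review on sheaves}

We follow the notations of~\cite{KS90}. We fix a field $\kk$ and the Euclidean space $\V=\R^n$, $n\geq2$, identified with its dual. Its unit sphere is $\Sp$ and its closed ball of radius $a$ is $B_a$. The letters $C,c$ denote positive constants which depend only on $n$ and may change from line to line.

A sheaf is an object of $\Db(\kk_\V)$, and constructible means $\R$-constructible. For $L\in\Db(\kk)$ we write $\dim L=\sum_j\dim H^j(L)$. We set
\[
\Lambda(F)=\SSi(F)\cap(\V\times\Sp).
\]
A convex polyhedron is a finite intersection of open or closed half-spaces. As in~\cite{KS21}, a sheaf is \emph{PL} if it is constant of finite rank on each member of a finite covering of $\V$ by convex polyhedra. It is \emph{weakly LPL} if we only ask for a locally finite covering and put no condition on the rank.

We call $F$ an \emph{iterated extension} of $G_1,\dots,G_m$ if there are distinguished triangles $F_{i-1}\to F_i\to G_i[d_i]\xrightarrow{+1}$ with $F_0=0$ and $F_m\simeq F$. This notion is transitive. A bounded complex is an iterated extension of its terms. If $\V=Z_1\sqcup\dots\sqcup Z_m$ and each $Z_1\cup\dots\cup Z_i$ is open, then $F$ is an iterated extension of the $F_{Z_i}$.

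Let $\star$ be the convolution and $K_a=\kk_{B_a}$. Two sheaves are \emph{$a$-isomorphic} if there are $f\colon K_a\star F\to G$ and $g\colon K_a\star G\to F$ such that $g\circ(K_a\star f)$ and $f\circ(K_a\star g)$ are induced by $K_{2a}\to K_0$. The infimum of such $a$ is the convolution distance $\dist(F,G)$ of~\cite{KS18}. If the same condition holds with cubes $[-a,a]^n$ in place of balls, then $\dist(F,G)\leq a\sqrt n$, as one sees by composing $f$ and $g$ with the restriction from the circumscribed ball.

We shall use the following facts from~\cite{KS90}.
\begin{enumerate}
\item[(M1)] If $\SSi(F)$ meets the antipodal image of $\SSi(G)$ only in the zero section, then $\SSi(F\otimes G)\subset\SSi(F)+\SSi(G)$ (Prop.~5.4.14).
\item[(M2)] If $F$ has compact support and a linear form $\ell$ satisfies $(x;\ell)\notin\SSi(F)$ for all $x$, then $\RG(\V;F)\simeq0$. If there are finitely many such points $(x;\ell)$ in $\SSi(F)$, then $\dim\RG(\V;F)$ is at most the sum of the dimensions of the Morse groups $(\RG_{\{\ell\geq\ell(x)\}}F)_x$ (Prop.~5.4.17, 5.4.20).
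\item[(M3)] If $\gamma$ is a closed convex cone, $F$ has compact support and $\SSi(F)\subset\V\times\gamma^\circ$, then $\kk_\gamma\star F\to F$ is an isomorphism (Prop.~3.5.4, 5.2.3).
\item[(M4)] Let $F$ be constructible and microsupported in a closed conic subanalytic Lagrangian. At a smooth point $p$ of this Lagrangian, the Morse group of a function whose differential meets it transversally at $p$ has a dimension $m_F(p)$ independent of the function. This \emph{multiplicity} is locally constant. It is multiplicative for external products, and preserved by inverse images transversal to a $\mu$-stratification adapted to $F$ (\S\,7.5, in particular 7.5.3, 7.5.10, 7.5.13).
\end{enumerate}

\begin{definition}
The \emph{mass} of a constructible sheaf $F$ with compact support is
\[
\M(F)=\int_{\Lambda(F)}m_F\,d\cH^{n-1},
\]
where $\cH^j$ denotes the $j$-dimensional Hausdorff measure.
\end{definition}

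It is finite, since $\Lambda(F)$ is compact subanalytic of dimension at most $n-1$. Note that $m_F$ is a total dimension and not an Euler characteristic, so that no cancellation occurs.

\subsection{Cohomology of lenses}

\begin{definition}
Let $p=(x_0,e)\in\V\times\Sp$ and $0<r\leq1/2$. An \emph{$r$-lens at $p$} is a convex polyhedron $Q$ such that
\begin{enumerate}
\item[(a)] $Q$ is defined by at most $3n$ inequalities, each of the form $\ip\eta y\leq s$ or $\ip\eta y>s$, with $\eta\in\Sp$ and $|\eta-e|\leq r$,
\item[(b)] $|y-x_0|\leq r$ and $|\ip e{y-x_0}|\leq r^2$ for all $y\in Q$.
\end{enumerate}
\end{definition}

Denote by $\Gamma$ the closed convex proper cone spanned by $\{\eta\in\Sp;|\eta-e|\leq r\}$. Both kinds of half-spaces in~(a) have their microsupport in the direction $-\eta$. Hence (M1) gives
\begin{equation}\label{eq:sslens}
\SSi(\kk_Q)\subset\overline Q\times(-\Gamma).
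\end{equation}
Thus lenses are bars in the sense of~\cite{KS21}, for a cone which now varies with the lens.

\begin{lemma}\label{le:vanish}
If $\Lambda(F)$ is at distance greater than $2r$ from $p$, then $\RG_c(Q;F)\simeq0$.
\end{lemma}
\begin{proof}
The set $\SSi(F)$ contains no non-zero covector of $\overline Q\times\Gamma$. By (M1), if $(x;e)\in\SSi(F_Q)$, then $x\in\overline Q$ and $(x;e+\zeta)\in\SSi(F)$ for some $\zeta\in\Gamma$. This is impossible, and (M2) applies.
\end{proof}

Set $\gamma=-\Gamma^\circ$. Write $v\leq w$ if $v-w\in\gamma$, and $v<w$ if $v-w$ is interior to $\gamma$. By~\eqref{eq:sslens} and (M3), $\kk_{Q+v}\simeq\kk_{v+\gamma}\star\kk_Q$. For $v\leq w$, restriction from $w+\gamma$ to $v+\gamma$ therefore defines a morphism $\kk_{Q+w}\to\kk_{Q+v}$. It is the identity at the points common to both sets, where the two stalks are the cohomology of non-empty compact convex sets. We get transition maps
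\[
H_F(w)\to H_F(v),\qquad\text{where }H_F(v)=\textstyle\bigoplus_jH^j_c(Q+v;F).
\]
One checks on stalks that $\kk_{Q+v}\simeq\varinjlim_{w>v}\kk_{Q+w}$. Hence
\begin{equation}\label{eq:colim}
H_F(v)\simeq\varinjlim_{w>v}H_F(w).
\end{equation}

\begin{lemma}\label{le:stab}
\begin{enumerate}
\item[{\rm(a)}] If $F$ and $G$ are $a$-isomorphic, then $H_F(v+2ae)\to H_F(v-2ae)$ factors through $H_G(v)$.
\item[{\rm(b)}] If the $F_i$ are constructible and $\dist(F_i,F)\to0$, then $\dim H_F(v)\leq\liminf_i\dim H_{F_i}(v)$ for almost all $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Unit vectors $\eta\in\Gamma$ satisfy $\ip\eta e\geq1/2$, so that $\gamma+B_a\subset\gamma+2ae$. Hence $\kk_{Q+v+2ae}\to\kk_{Q+v}$ factors through $K_a\star\kk_{Q+v}$. Using the natural isomorphism $\RG_c(\V;(K_a\star L)\otimes F)\simeq\RG_c(\V;L\otimes(K_a\star F))$, we obtain maps
\[
H_F(v+2ae)\to H_{K_a\star F}(v)\to H_G(v)\to H_{K_a\star G}(v-2ae)\to H_F(v-2ae).
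\]
Their composition is the transition map, since $g\circ(K_a\star f)$ is induced by $K_{2a}\to K_0$.

(b) For $v<w$, the transition map factors through $H_{F_i}((v+w)/2)$ for large $i$, so its rank $\rk(w,v)$ is finite. For fixed $w$, the sets $\{v<w;\rk(w,v)\leq j\}$ are stable by translation by $\gamma$. Their boundaries are thus Lipschitz graphs, and are negligible. Let $v$ avoid these boundaries for all $j$ and all $w\in\mathbb Q^n$. For rational $w>v$, small $a$ and large $i$, part~(a) gives
\[
\rk(w,v)=\rk(w,v-2ae)\leq\dim H_{F_i}(v).
\]
By~\eqref{eq:colim}, $\dim H_F(v)$ is the supremum of the left-hand side.
\end{proof}

\subsection{A kinematic inequality}

We write isometries of $\V$ as $g(y)=Oy+v$, and endow $\mathrm O(n)$ with its Haar probability measure. For a non-negative function of $g$, the symbol $\int dg$ denotes the upper integral in $v$ followed by the upper integral in $O$.

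\begin{definition}
For any sheaf $F$ with compact support, set
\[
\N(F)=\sup_{r,Q}\ r^{-n-1}\int\dim\RG_c(gQ;F)\,dg\ \in[0,+\infty],
\]
where $0<r\leq1/2$ and $Q$ ranges over the $r$-lenses.
\end{definition}

\begin{proposition}\label{pr:kin}
If $F$ is constructible with compact support, then $\N(F)\leq C\,\M(F)$. More generally, if $F$ has compact support and is a limit of compactly supported constructible sheaves $F_i$, then $\N(F)\leq C\liminf_i\M(F_i)$.
\end{proposition}
\begin{proof}
The second assertion follows from the first one, Lemma~\ref{le:stab}~(b) and Fatou's lemma. Let $F$ be constructible and let $Q$ be a non-empty $r$-lens at $(x_0,e)$. For a unit vector $\ell$ interior to $\Gamma$ and a relatively open face $\Phi$ of $\overline Q$ of codimension $j$, set
\[
A_\Phi=\Sp\cap\Gamma\cap(\R\ell+\Phi^\perp).
\]
For $j<n$ and generic $\ell$, this set has dimension $j$ and $\cH^j(A_\Phi)\leq Cr^j$.

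\smallskip\noindent
(i) We claim that one can choose $\ell$ such that, for almost all $g$,
\begin{equation}\label{eq:morse}
\dim\RG_c(gQ;F)\leq C\sum_{\dim\Phi>0}\ \sum_{p\in\Lambda(F)\cap(g\Phi\times OA_\Phi)}m_F(p).
\end{equation}
For almost all $g$, the faces $g\Phi$ are transversal to a $\mu$-stratification adapted to $F$. By (M1), each point of $\SSi(F_{gQ})$ is then, in a unique way, the sum of a point of $\SSi(F)$ and a point of $\SSi(\kk_{gQ})$. For such a $g$ and almost all $\ell$, the constant section $O\ell$ meets $\SSi(F_{gQ})$ transversally, at finitely many smooth points. At one of them, lying over $x\in g\Phi$, write $O\ell=\eta-\zeta$ with $(x;\eta)\in\SSi(F)$ and $\zeta\in O(\Gamma\cap\Phi^\perp)$. Then $\eta\neq0$ and $\eta/|\eta|\in OA_\Phi$. The face $\Phi$ is not a vertex, since the vertices of $g\overline Q$ lie in open strata.

Isometries act transitively on $\V\times\Sp$, which has dimension $2n-1$. Hence, for almost all $g$, the $n$-dimensional set $g\Phi\times OA_\Phi$ avoids the singular locus of $\Lambda(F)$. For the same reason, $g\Phi\times OA_{\Phi'}$ avoids $\Lambda(F)$ whenever $\dim\Phi'>\dim\Phi$. Thus $(x;\eta)$ and $(x;-\zeta)$ are smooth points of the two microsupports. By (M4), the Morse group of $F_{gQ}$ has dimension $m_F(x;\eta)\,m_{\kk_{gQ}}(x;-\zeta)$. The second factor is at most $C$, because $\kk_Q$ is an iterated extension of at most $C$ constant sheaves on closed faces, and these have multiplicity one. Now (M2) gives~\eqref{eq:morse} for almost all $(g,\ell)$, and Fubini's theorem allows us to fix $\ell$.

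\smallskip\noindent
(ii) Fix $\Phi$, of codimension $j<n$, and set $\Lambda_O=\Lambda(F)\cap(\V\times OA_\Phi)$. Then
\begin{equation}\label{eq:rot}
\int_{\mathrm O(n)}\int_{\Lambda_O}m_F\,d\cH^j\,dO\leq Cr^j\,\M(F).
\end{equation}
Indeed, consider the set of pairs $(p,O)$ with $p\in\Lambda_O$ a smooth point of $\Lambda(F)$. Its projection to $\Lambda(F)$ has fibers of volume at most $C\cH^j(A_\Phi)$, and each tangent vector to $\Lambda(F)$ has a lift of comparable length. By the coarea formula, its volume weighted by $m_F$ is at most $Cr^j\M(F)$. Applying the coarea formula to the other projection gives~\eqref{eq:rot}.

\smallskip\noindent
(iii) Fix $O$ with $\dim\Lambda_O\leq j$. The inner sum in~\eqref{eq:morse} counts, with weight $m_F$, the fiber over $v$ of the map
\[
\Psi\colon\Lambda_O\times O\Phi\to\V,\qquad((x,\eta),z)\mapsto x-z.
\]
Let $T$ be the linear map which multiplies $Oe$ by $1/r$ and fixes its orthogonal. The convex set $TO\Phi$ has dimension $n-j$ and diameter at most $Cr$. Since $\SSi(F)$ is isotropic, a tangent vector $(\dot x,\dot\eta)$ to $\Lambda_O$ at a generic point satisfies $\ip\eta{\dot x}=0$. Therefore $|\ip{Oe}{\dot x}|\leq r|\dot x|$ and $|T\dot x|\leq2|\dot x|$. Since $\det T=1/r$, the area formula for $T\circ\Psi$ bounds the integral in $v$ of the inner sum by
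\[
Cr\cdot r^{n-j}\int_{\Lambda_O}m_F\,d\cH^j.
\]
It remains to use~\eqref{eq:rot} and to sum over the faces, of which there are at most $C$.
\end{proof}

\section{The deformation theorem}

\subsection{A polyhedral Lagrangian}

Let $\theta$ be the inverse of an integer, smaller than a constant depending only on $n$, and set
\[
h=\theta^2.
\]
Cut the sphere $\{\eta;\sum_i|\eta_i|=1\}$ by the equations $|\eta_i|+\dots+|\eta_j|\in\theta\Z$, $1\leq i\leq j\leq n$. On each of its $2^n$ facets, this is the edgewise subdivision of a simplex~\cite{EG00}. We get a triangulation $\Sigma$ with $2^n\theta^{1-n}$ maximal simplices, each contained in a closed orthant. Up to translation and dilation by $\theta$, the simplices belong to a finite list independent of $\theta$. They have diameter at most $C\theta$, and each vertex belongs to at most $C$ of them.

We regard a simplex $\sigma$ as its set of vertices, we allow $\sigma=\varnothing$, and we denote by $\hat\sigma$ the closed convex cone spanned by $\sigma$. Set
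\[
X_\sigma=\{x;\ip\xi x\in h\Z\text{ for all }\xi\in\sigma\},\qquad
\cL=\bigcup_{\sigma\in\Sigma}X_\sigma\times\hat\sigma.
\]
Then $\cL$ is a closed conic Lagrangian and a locally finite union of convex polyhedra. We call $(x,\eta)\in\V\times\Sp$ a \emph{regular point} of $\cL$ if, for the simplex $\tau$ such that $\eta$ is relatively interior to $\hat\tau$, one has $x\in X_\tau$ and $x\notin X_\sigma$ for $\sigma\supsetneq\tau$. These are smooth points, and they have full measure in $\cL\cap(\V\times\Sp)$.

For $u\in(h\Z)^\sigma$ we define four convex polyhedra, the conditions being imposed for all $\xi\in\sigma$:
\begin{align*}
P_{\sigma,u}&=\{y;\ip\xi y\leq u_\xi\},&Q_{\sigma,u}&=\{y;u_\xi-h<\ip\xi y\leq u_\xi\},\\
E_{\sigma,u}&=\{x;\ip\xi x\geq u_\xi\},&D_{\sigma,u}&=\{x;u_\xi\leq\ip\xi x<u_\xi+h\}.
\end{align*}

\begin{lemma}\label{le:fan}
\begin{enumerate}
\item[{\rm(a)}] There is $C_0\geq1$, depending only on $n$, such that if $\sigma$ is maximal and $|\ip\xi v|\leq h$ for all $\xi\in\sigma$, then $|v|\leq C_0\theta$.
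\item[{\rm(b)}] For $\sigma$ maximal, the $Q_{\sigma,u}$ are $C\theta$-lenses, and at most $C\theta^{-n-1}$ of them meet a given unit ball.
\item[{\rm(c)}] The part of $\cL\cap(\V\times\Sp)$ over a unit ball has measure at most $C\theta^{-n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $\xi_0\in\sigma$. The vectors $\xi_0$ and $(\xi-\xi_0)/\theta$, $\xi\in\sigma\setminus\{\xi_0\}$, form a basis which stays in a compact set of bases. Their pairings with $v$ are at most $2\theta$ in absolute value.

(b), (c) The first assertion of~(b) follows from~(a). If $\sigma$ has $j\geq1$ vertices, their exterior product has norm at most $C\theta^{j-1}$. Hence $X_\sigma$ is the product of $\sigma^\perp$ with a lattice of covolume at least $ch^j\theta^{1-j}=c\theta^{j+1}$. By~(a), applied to a maximal simplex containing $\sigma$, this lattice has a fundamental domain of diameter at most $C\theta$. So $X_\sigma$ has $(n-j)$-dimensional measure at most $C\theta^{-j-1}$ in a unit ball. For $j=n$ this gives~(b). For~(c), multiply by $\cH^{j-1}(\hat\sigma\cap\Sp)\leq C\theta^{j-1}$ and sum over the simplices, of which there are at most $C\theta^{1-n}$.
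\end{proof}

\subsection{The rounding kernel}

Let $\rho\colon\R\to\R$ be either the identity or the function $\rho_0(s)=h\lfloor s/h\rfloor$, possibly increased by a multiple of $h$. The sets
\[
Z^\rho_\sigma=\{(x,y)\in\V\times\V;\ip\xi y\leq\rho(\ip\xi x)\text{ for all }\xi\in\sigma\}
\]
are closed, and they decrease when $\sigma$ increases. With the simplicial signs, the restriction morphisms define a complex, placed in degrees $-n,\dots,0$:
\[
\cK_\rho=\Bigl[\kk_{\V\times\V}\to\bigoplus_{|\sigma|=1}\kk_{Z^\rho_\sigma}\to\dots\to\bigoplus_{|\sigma|=n}\kk_{Z^\rho_\sigma}\Bigr].
\]
With $q_1,q_2$ the two projections, we define triangulated functors
\[
\Pi F=\mathrm Rq_{1!}(\cK_{\rho_0}\otimes q_2^{-1}F),\qquad
T_\sigma F=\mathrm Rq_{1!}(\kk_{Z^{\rho_0}_\sigma}\otimes q_2^{-1}F).
\]
By construction, $\Pi F$ is an iterated extension of the $T_\sigma F$. Note the two decompositions
\begin{equation}\label{eq:two}
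Z^{\rho_0}_\sigma=\bigsqcup_uD_{\sigma,u}\times P_{\sigma,u}=\bigsqcup_uE_{\sigma,u}\times Q_{\sigma,u}.
\end{equation}

\begin{lemma}\label{le:T}
Near $x_0\in\V$, the sheaf $T_\sigma F$ is an iterated extension of the sheaves $\RG_c(P_{\sigma,u};F)\otimes\kk_{D_{\sigma,u}}$ with $x_0\in\overline{D_{\sigma,u}}$. In particular, $\SSi(T_\sigma F)\subset\cL\cap(\V\times\hat\sigma)$.
\end{lemma}
\begin{proof}
The first assertion follows from~\eqref{eq:two} by base change. In linear coordinates, $D_{\sigma,u}$ is a product of lines and of intervals $[s,s+h)$. The constant sheaf on such an interval has non-zero covectors in its microsupport only at the two ends, and they are positive.
\end{proof}

\begin{lemma}\label{le:kernel}
\begin{enumerate}
\item[{\rm(a)}] $\cK_{\mathrm{id}}$ is isomorphic to the constant sheaf on the diagonal.
\item[{\rm(b)}] $\cK_{\rho_0}$ is supported in $\{|x-y|\leq C_0\theta\}$.
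\item[{\rm(c)}] $\dist(F,\Pi F)\leq h\sqrt n$ for every sheaf $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a), (b) Let $\rho$ be $\mathrm{id}$ or $\rho_0$. Fix $(x,y)$ and set $z=y-x$. Let $\delta$ be the function which is linear on each $\hat\sigma$ and equal to $\ip\xi x-\rho(\ip\xi x)\in[0,h]$ at each vertex $\xi$. It vanishes if $\rho=\mathrm{id}$, and it is $C_0\theta$-Lipschitz by Lemma~\ref{le:fan}~(a). Set $\lambda=\ip\cdot z+\delta$. Up to a shift, the stalk of $\cK_\rho$ at $(x,y)$ is the augmented cochain complex of the full subcomplex $\Sigma'$ spanned by the vertices where $\lambda\leq0$.

Assume that $|z|$ is greater than the Lipschitz constant of $\delta$. Then $\lambda$ increases along the lines parallel to $z$, with slope bounded below by a positive number. Hence $\{\lambda\leq0\}$ is the subgraph of a continuous positively homogeneous function on $z^\perp$, and its trace on the sphere $|\Sigma|$ is a closed disc. This disc retracts by deformation onto $\Sigma'$: in each simplex, move linearly away from the face spanned by the vertices where $\lambda>0$. So $\Sigma'$ is contractible and the stalk is acyclic. This proves~(b) and shows that $\cK_{\mathrm{id}}$ is supported on the diagonal. There it is the constant augmented cochain complex of an $(n-1)$-sphere, whence~(a).

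(c) For fixed $y$, the slice of $Z^\rho_\sigma$ has the form $\{x;\ip\xi x\geq b_\xi\text{ for }\xi\in\sigma\}$. Since $\rho(s+h)=\rho(s)+h$, the slice of $Z_\sigma^{\rho+h}$ is obtained by replacing $b_\xi$ with $b_\xi-h$. It is the sum of the first slice and the cube $I=[-h,h]^n$. Indeed, each $\xi\in\sigma$ has maximum $h$ on $I$, and these maxima are attained at a common vertex because $\sigma$ lies in an orthant.

The addition map $I\times Z^\rho_\sigma\to Z^{\rho+h}_\sigma$ in the variable $x$ is thus proper with non-empty convex fibers. Therefore $\kk_I\star\kk_{Z^\rho_\sigma}\simeq\kk_{Z_\sigma^{\rho+h}}$, compatibly with restrictions. These convolutions being concentrated in degree $0$, we get $\kk_I\star\cK_\rho\simeq\cK_{\rho+h}$, and the natural morphism to $\cK_\rho$ is the restriction. The inequalities $\mathrm{id}+h\geq\rho_0$ and $\rho_0+h\geq\mathrm{id}$ give restriction morphisms
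\[
\kk_I\star\cK_{\mathrm{id}}\to\cK_{\rho_0},\qquad\kk_I\star\cK_{\rho_0}\to\cK_{\mathrm{id}}.
\]
Both compositions are restrictions, hence are the natural morphisms. Applying these kernels to $F$ and using~(a), we find that $F$ and $\Pi F$ are $h$-isomorphic with respect to cubes.
\end{proof}

\subsection{Microlocal study of the rounding functor}

The next result says that the behavior of $\Pi F$ at one point of the cosphere bundle is controlled by a bounded number of lenses.

\begin{proposition}\label{pr:local}
For each $p\in\V\times\Sp$ there is a family $\cQ(p)$ of at most $C$ many $C\theta$-lenses at $p$ such that, for every sheaf $F$:
\begin{enumerate}
\item[{\rm(a)}] if $\RG_c(Q;F)\simeq0$ for all $Q\in\cQ(p)$, then $p\notin\Lambda(\Pi F)$,
\item[{\rm(b)}] if $p$ is a regular point of $\cL$ and $\Pi F$ is constructible, then
\[
m_{\Pi F}(p)\leq\sum_{Q\in\cQ(p)}\dim\RG_c(Q;F).
\]
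\end{enumerate}
\end{proposition}
\begin{proof}
Let $p=(x_0,e)$. Say that $\sigma$ is \emph{active} if $e\in\hat\sigma$, and that $(\sigma,u)$ is active if moreover $x_0\in\overline{D_{\sigma,u}}$. There are at most $C$ active pairs. By Lemma~\ref{le:T},
\begin{equation}\label{eq:inactive}
p\notin\SSi(T_\sigma G)\quad\text{for every sheaf $G$, if $\sigma$ is not active.}
\end{equation}
Let $(\sigma,u)$ be active and $\xi\in\sigma$. Then
\[
|u_\xi-\ip\xi{x_0}|\leq\theta^2,\qquad\xi=c_\xi(e+w_\xi),
\]
with $w_\xi\perp e$, $|w_\xi|\leq C_1\theta$ and $1/(2\sqrt n)\leq c_\xi\leq1$. Here $C_1\geq1$ depends only on $n$. Choose orthonormal coordinates on $e^\perp$ and write $y-x_0=te+y'$ with $y'\in e^\perp$. Set
\[
U=\{y;\ t>-A\theta^2+b\theta\max_j|y'_j|\},\qquad W=x_0+B_{2C_0\theta},
\]
where $b=2\sqrt n\,C_1$ and $A=2C_0(b+C_1)+2\sqrt n$.

\smallskip\noindent
(i) For $(\sigma,u)$ active, $W\setminus U\subset P_{\sigma,u}$. Indeed, if $y\in W\setminus U$ and $\xi\in\sigma$, then
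\[
\ip\xi{y-x_0}=c_\xi(t+\ip{w_\xi}{y'})\leq c_\xi\bigl(-A+2C_0(b+C_1)\bigr)\theta^2\leq-\theta^2.
\]
So, for $\sigma$ active, $Z^{\rho_0}_\sigma$ contains the product of a neighborhood of $x_0$ with $W\setminus U$, and $T_\sigma(F_{W\setminus U})$ is constant near $x_0$. Together with~\eqref{eq:inactive}, this gives $p\notin\SSi(\Pi(F_{W\setminus U}))$. By Lemma~\ref{le:kernel}~(b), the sheaves $\Pi(F_{W\setminus U})$ and $\Pi(F_{\V\setminus U})$ are isomorphic near $x_0$. Hence $p$ is not in the microsupport of the cone of $\Pi(F_U)\to\Pi F$.

\smallskip\noindent
(ii) For $(\sigma,u)$ active, $U\cap P_{\sigma,u}$ is a $C\theta$-lens at $p$. It is defined by at most $2(n-1)+n$ inequalities of the required form. Since $\sigma\neq\varnothing$, its points satisfy
\[
-A\theta^2+2C_1\theta|y'|<t\leq2\sqrt n\,\theta^2+C_1\theta|y'|,
\]
whence $|y'|\leq C\theta$ and $|t|\leq C\theta^2$. We take these lenses, indexed by the active pairs, as $\cQ(p)$.

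\smallskip\noindent
(iii) Apply Lemma~\ref{le:T} to $F_U$, and use~(i) and~\eqref{eq:inactive}. Near $x_0$, we find that $\Pi F$ is an iterated extension of sheaves whose microsupports avoid $p$ and of the sheaves
\[
\RG_c(U\cap P_{\sigma,u};F)\otimes\kk_{D_{\sigma,u}},\qquad(\sigma,u)\text{ active}.
\]
This proves~(a). For~(b), fix a function whose differential meets $\cL$ transversally at $p$. Its Morse group is a triangulated functor which vanishes on the sheaves whose microsupports avoid $p$. On $\kk_{D_{\sigma,u}}$, an external product of constant sheaves on intervals, it has dimension at most one.
\end{proof}

\begin{theorem}[The deformation theorem]\label{th:deform}
For every $F\in\Db(\kk_\V)$:
\begin{enumerate}
\item[{\rm(a)}] $\Pi F$ is weakly LPL and $\SSi(\Pi F)\subset\cL$,
\item[{\rm(b)}] $\dist(F,\Pi F)\leq\sqrt n\,\theta^2$,
\item[{\rm(c)}] $\supp(\Pi F)$ and $\Lambda(\Pi F)$ are contained in the $C\theta$-neighborhoods of $\supp(F)$ and $\Lambda(F)$ respectively.
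\end{enumerate}
If $F$ is constructible with compact support, then $\Pi F$ is PL.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:T}, $\SSi(\Pi F)\subset\cL$, and the cohomology sheaves of $\Pi F$ are locally constant on the relatively open cells of the arrangement of the hyperplanes $\ip\xi x\in h\Z$, for $\xi$ a vertex of $\Sigma$. These cells are convex, whence~(a). Assertion~(b) and the estimate of the support follow from Lemma~\ref{le:kernel}. The estimate of $\Lambda(\Pi F)$ follows from Proposition~\ref{pr:local}~(a) and Lemma~\ref{le:vanish}. Finally, if $F$ is constructible with compact support, then $\Pi F$ has compact support and the $\RG_c(P_{\sigma,u};F)$ are finite-dimensional.
\end{proof}

\subsection{Approximation of microsupports}

Recall that if $\dist(F_i,F)\to0$, then every point of $\Lambda(F)$ is a limit of points of the $\Lambda(F_i)$; see~\cite{GV24} and~\cite[\S\,2.3]{AIKL25}. Theorem~\ref{th:deform} provides the opposite inclusion.

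\begin{corollary}\label{co:haus}
For every sheaf $F$ with compact support, $\Lambda(\Pi F)$ converges to $\Lambda(F)$ for the Hausdorff distance when $\theta\to0$.
\end{corollary}

\begin{corollary}
Let $i\colon X\hookrightarrow\V$ be a compact real analytic submanifold, let $F\in\Db(\kk_X)$ and let $\Omega\subset T^*X$ be an open conic set containing the non-zero covectors of $\SSi(F)$. For each $\eps>0$ there is a weakly constructible $G\in\Db(\kk_X)$ such that $\dist(i_*F,i_*G)\leq\eps$ and $\Omega$ contains the non-zero covectors of $\SSi(G)$.
\end{corollary}
\begin{proof}
Let $\pi$ be the orthogonal retraction of a tubular neighborhood onto $X$. For small $\theta$, the sheaf $H=\Pi(i_*F)$ has compact support in this neighborhood, and $G=\mathrm R\pi_*H$ is weakly constructible. Since $|\pi(y)-y|\leq C\theta$ on $\supp(H)$, the stability theorem of~\cite{KS18} gives $\dist(H,i_*G)\leq C\theta$.

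If $(x;\eta)\in\SSi(G)$ and $|\eta|=1$, then $\pi^*\eta\in\SSi(H)$ at some point of $\pi^{-1}(x)$. By Theorem~\ref{th:deform}~(c), this covector is at distance $O(\theta)$ from a point of $\SSi(i_*F)$. The restriction of that point to the tangent space of $X$ belongs to $\SSi(F)$ and is at distance $O(\theta)$ from $(x;\eta)$. We conclude by compactness.
\end{proof}

\section{Sheaves of finite mass}

\subsection{Mass and generators of the approximation}

By Proposition~\ref{pr:kin}, the next theorem applies to every constructible sheaf with compact support, with $\M(F)$ in place of $\N(F)$.

\begin{theorem}\label{th:mass}
Let $F$ be a sheaf with compact support such that $\N(F)<\infty$, and let $0<\eps\leq c$. There is a PL sheaf $G$ with compact support such that
\begin{enumerate}
\item[{\rm(a)}] $\dist(F,G)\leq\eps$,
\item[{\rm(b)}] $\Lambda(G)$ is contained in the $C\sqrt\eps$-neighborhood of $\Lambda(F)$,
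\item[{\rm(c)}] $\M(G)\leq C\,\N(F)$,
\item[{\rm(d)}] $G$ is an iterated extension of at most $C\,\N(F)\,\eps^{-(n-1)/2}$ sheaves $\kk_P$, where each $P$ is an intersection of at most $n$ closed half-spaces.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\theta$ with $\sqrt n\,\theta^2\leq\eps\leq C\theta^2$. We shall apply $\Pi$ after moving $F$ by a suitable isometry.

\smallskip\noindent
(i) Divide the set of regular points of $\cL$ into countably many Borel sets $Y$ of diameter at most $1$, each contained in one connected component, and choose $p_Y\in Y$. Consider the following countable family of $C\theta$-lenses $Q_\alpha$ with weights $w_\alpha$:
\begin{itemize}
\item the members of $\cQ(p_Y)$, with weight $\cH^{n-1}(Y)$, for all $Y$,
\item the $Q_{\sigma,u}$, with weight $\theta^{n-1}$, for all maximal $\sigma$ and all $u$.
\end{itemize}
By Lemma~\ref{le:fan}, those meeting a given unit ball have total weight at most $C\theta^{-n-1}$. Set
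\[
S(g)=\sum_\alpha w_\alpha\dim\RG_c(gQ_\alpha;F).
\]
Choose $R\geq1$ with $\supp(F)\subset B_R$. For $g(y)=Oy+v$ with $|v|\leq R$, only the lenses which meet $B_{2R}$ contribute. Upper integrals being countably subadditive,
\[
\int_{|v|\leq R}S(g)\,dg\leq CR^n\theta^{-n-1}\cdot\theta^{n+1}\N(F).
\]
Hence $S(g)\leq C\,\N(F)$ for some $g$. The statement is invariant under isometries, so we may assume that $g$ is the identity. Set $G=\Pi F$. It has compact support and satisfies~(a) and~(b), by Theorem~\ref{th:deform}.

\smallskip\noindent
(ii) For any $\sigma\in\Sigma$, the sheaf $F$ is an iterated extension of finitely many $F_{Q_{\sigma,u}}$. By~\eqref{eq:two},
\[
T_\sigma(F_{Q_{\sigma,u}})\simeq\RG_c(Q_{\sigma,u};F)\otimes\kk_{E_{\sigma,u}}.
\]
Set $\beta_\sigma=\sum_u\dim\RG_c(Q_{\sigma,u};F)$. If $\tau\subset\sigma$, then $\beta_\tau\leq\beta_\sigma$, since the partition by the $Q_{\sigma,u}$ refines the one attached to $\tau$. Therefore
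\[
\sum_{\sigma\in\Sigma}\beta_\sigma\leq2^n\sum_{\sigma\text{ maximal}}\beta_\sigma\leq2^n\theta^{1-n}S(\mathrm{id})\leq C\,\N(F)\,\theta^{1-n}.
\]
Since $T_\sigma F$ is an iterated extension of $\beta_\sigma$ sheaves $\kk_{E_{\sigma,u}}$, this proves~(d). In particular $G$ is PL.

\smallskip\noindent
(iii) By (M4), $m_G$ is constant on each $Y$. Proposition~\ref{pr:local}~(b) then gives
\[
\M(G)=\sum_Y\cH^{n-1}(Y)\,m_G(p_Y)\leq S(\mathrm{id})\leq C\,\N(F).\qedhere
\]
\end{proof}

\subsection{Characterization of the limits of PL sheaves}

\begin{theorem}\label{th:char}
Let $F$ be a sheaf with compact support. The following conditions are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $F$ is a limit of compactly supported PL sheaves $F_i$ of bounded mass, such that $\Lambda(F_i)$ converges to $\Lambda(F)$ for the Hausdorff distance.
\item[{\rm(b)}] $F$ is a limit of compactly supported constructible sheaves $F_i$ of bounded mass.
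\item[{\rm(c)}] $\N(F)<\infty$.
\end{enumerate}
In both {\rm(a)} and {\rm(b)}, the infimum of $\liminf_i\M(F_i)$ lies between $c\,\N(F)$ and $C\,\N(F)$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c) and the lower bound follow from Proposition~\ref{pr:kin}.

(c)$\Rightarrow$(a) and the upper bound follow from Theorem~\ref{th:mass}, the Hausdorff convergence being obtained as in Corollary~\ref{co:haus}.
\end{proof}

These conditions do not imply constructibility. For example, they hold for $\kk_A$ whenever $A$ is compact and convex. Indeed, the mass of a convex polytope is a linear combination of its intrinsic volumes, which remain bounded when the polytope tends to $A$.

As for currents, one obtains an isoperimetric inequality. It is an analogue for sheaves of Viterbo's inequality between the displacement energy and the volume of a Lagrangian~\cite{Vi00}.

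\begin{corollary}
If $F$ has compact support and $\N(F)\leq c$, then $\dist(F,0)\leq C\,\N(F)^{2/(n-1)}$.
\end{corollary}
\begin{proof}
When the bound in Theorem~\ref{th:mass}~(d) is less than $1$, the sheaf $G$ is zero.
\end{proof}

\subsection{Optimality of the number of generators}

The lower bound below puts no condition on the microsupport or on the mass of the approximation.

\begin{theorem}
Let $F=\kk_{B_1}$ and $0<\eps\leq c$. Let $G$ be an iterated extension of $m$ sheaves $\kk_P$, each $P$ being a convex polyhedron defined by at most $q$ inequalities. If $\dist(F,G)<\eps$, then $m\geq c\,2^{-q}\eps^{-(n-1)/2}$.
\end{theorem}
\begin{proof}
(i) Let $e\in\Sp$ and $r=\sqrt{8\eps}$. Write $y+e=te+y'$ with $y'\in e^\perp$, and consider
\[
Q=\{y;\ -r^2+r\max_j|y'_j|<t\leq r^2\},
\]
a $Cr$-lens at $(-e,e)$. On $B_1$ one has $t\geq|y'|^2/2\geq r|y'|-r^2/2$. Hence, for $|s|\leq r^2/4$, the set $(Q+se)\cap B_1$ is the non-empty compact convex set $B_1\cap\{t\leq r^2+s\}$. It follows that $H_F(se)\simeq\kk$ for these $s$, and that the transition maps between them are isomorphisms. By Lemma~\ref{le:stab}~(a), $H_G(0)\neq0$. By Lemma~\ref{le:vanish}, $\Lambda(G)$ has a point at distance at most $Cr$ from $(-e,e)$.

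\smallskip\noindent
(ii) The set $\SSi(G)$ is contained in the union of the conormal bundles to at most $2^qm$ affine subspaces. Two points $(x,\eta)$ and $(x',\eta')$ of the same conormal bundle satisfy $\ip{\eta-\eta'}{x-x'}=0$. If they are at distance at most $Cr$ from $(-e,e)$ and $(-e',e')$, this gives $|e-e'|^2\leq Cr|e-e'|+Cr^2$, whence $|e-e'|\leq Cr$. By~(i), the sphere $\Sp$ is thus covered by $2^qm$ sets of diameter at most $Cr$. Therefore $2^qm\geq cr^{1-n}$.
\end{proof}

\end{document}
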